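\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\g}{{\bf g}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\FP}{{\rm FPdim}}
\newcommand{\qed}{\kern5pt\vrule height8pt width6.5pt depth2pt}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}{Lemma}
\title{{\bf Small and Non-Semisimple Biperfect Hopf Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
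A finite-dimensional Hopf algebra $H$ over $\C$ is called {\em biperfect} if neither $H$ nor $H^*$ has a character other than the counit. Etingof, Gelaki, Guralnick and Saxl [EGGS] gave the first example of dimension $>1$, a bicrossproduct of dimension $|M_{24}|=244823040$. Li, Wang and Xia [LWX] showed that no other exact factorization of a simple group gives an example. Guralnick, Li, Wang and Xia [GLWX] then proved that the least dimension of a non-trivial biperfect bicrossproduct is $41287680$. We know of no smaller example in the literature.

In this note we construct a biperfect semisimple Hopf algebra of dimension $40320$ (Theorem \ref{ex}), which is $1024$ times smaller. We prove that $40320$ is the least possible dimension among weakly group-theoretical Hopf algebras (Theorem \ref{min}). This class contains every semisimple Hopf algebra known to us, and it contains all of them if [ENO, Question 2] has a negative answer. We do not prove minimality outside this class.

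We also construct a biperfect Hopf algebra which is not semisimple (Theorem \ref{nss}), and a biperfect Lie bialgebra of dimension $16$ (Theorem \ref{lie}). Together with Corollary \ref{cybe}, these results answer all five parts of [EGGS, Question 4.1] in the affirmative.

\section{Group-Theoretical Hopf Algebras}
Let $G$ be a finite group and $\omega\in Z^3(G,\C^*)$. A subgroup $F$ and a $2$-cochain $\psi$ on $F$ with $d\psi=\omega|_F$ define an algebra $\C^\psi[F]$ in the category $\Vect_G^\omega$ of $G$-graded vector spaces with associator $\omega$. Let $\cC(G,\omega,F,\psi)$ be its category of bimodules. A semisimple Hopf algebra $H$ is {\em group-theoretical} if $\Rep(H)$ has this form. More generally, it is {\em weakly group-theoretical} if $\Rep(H)$ is Morita equivalent to a nilpotent fusion category [ENO].

A $2$-cocycle on a group $K$ is {\em non-degenerate} if its twisted group algebra is a matrix algebra. In this case $|K|$ is a square, and $K$ is solvable by [HI].

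\begin{Theorem} {\bf [O, Section 3]}\label{o}
Let $G=G_1G_2$, and let $\psi_i$ be $2$-cochains on $G_i$ with $d\psi_i=\omega|_{G_i}$, such that $\psi_1/\psi_2$ is non-degenerate on $G_1\cap G_2$. Then there is a semisimple Hopf algebra $H$ of dimension $|G|$ such that $\Rep(H)$ and $\Rep(H^*)$ are equivalent to $\cC(G,\omega,G_1,\psi_1)$ and $\cC(G,\omega,G_2,\psi_2)$, up to reversing the tensor product. Every group-theoretical Hopf algebra arises in this way.
\end{Theorem}

For fixed $F$, the isomorphism classes $[\psi]$ of the algebras $\C^\psi[F]$ form a torsor over $H^2(F,\C^*)$. The group $N_G(F)$ acts on this set by conjugation, with $F$ acting trivially. Let $N_G(F,\psi)$ be the stabilizer of $[\psi]$.

\begin{Theorem} {\bf [GN, Theorem 5.2]}\label{gn}
The group of invertible objects of $\cC(G,\omega,F,\psi)$ is an extension of $N_G(F,\psi)/F$ by $\Hom(F,\C^*)$.
\end{Theorem}

Characters of $H$ are the invertible objects of $\Rep(H)$, so we obtain the following extension of [EGGS, Theorem 2.3].

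\begin{Corollary}\label{crit}
The Hopf algebra of Theorem \ref{o} is biperfect if and only if $G_i$ is perfect and $N_G(G_i,\psi_i)=G_i$ for $i=1,2$. In particular, it is biperfect if $G_1,G_2$ are perfect and self normalizing. If it is biperfect, then
\begin{equation}\label{index}
[N_G(G_i):G_i]\le |H^2(G_i,\C^*)|,\qquad i=1,2.
\end{equation}
\end{Corollary}

\section{The Example}
The groups in [GLWX] have order $2^{14}|A_7|$, which suggests looking at smaller extensions of $A_7$.

Let $A_8\cong GL(4,2)$ act on $V:=\F_2^4$, and let $A_7$ be the stabilizer of the letter $8$. It is known (see [AT]) that $A_7$ is $2$-transitive on $V\setminus\{0\}$, with point stabilizer a maximal subgroup $C\cong PSL(2,7)$. Let $P\cong A_5$ be the alternating group on the letters $1,\dots,5$. Then $N_{A_7}(P)=\langle P,t\rangle\cong S_5$, where $t=(12)(67)$.

An element of order $5$ acts irreducibly on $V$, and $z=(678)$ commutes with $P$. Hence $\F_2[z]=\F_4$ makes $V$ a $2$-dimensional $\F_4$-space, and $P=SL(2,4)$. Thus $P$ is transitive on $V\setminus\{0\}$. It follows that $A_7=PC$, and that $P\cap C$ is a Klein four group.

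We will use the following $P$-module twice:
$$U:=\{f:V\to\F_4\mid f(\lambda v)=\lambda f(v)\mbox{ for all }\lambda\in\F_4,\ v\in V\}.$$
It has order $2^{10}$ and is induced from a non-trivial $\F_4$-character of a Borel subgroup. So it has no non-zero invariants or coinvariants. It contains the module $V^*\cong V$ of $\F_4$-linear forms.

Identify $V$ with $\F_{16}$, and let $Q(v)=v^5$ be the norm form. Then $a:=Q^2$ lies in $U$. It does not lie in $V^*$, since it vanishes only at $0$. The polar form of $Q$ is alternating, hence $P$-invariant. So for $g\in P$ we have $gQ-Q=\ell_g^2$ with $\ell_g\in V^*$. Squaring, we get
\begin{equation}\label{orbit}
ga=a+\ell_g .
\end{equation}

\begin{Lemma}\label{coc}
There is a $1$-cocycle $c:P\to V$ whose class is not fixed by $t$.
\end{Lemma}
\proof
The cocycle $g\mapsto\ell_g$ is not a coboundary, for otherwise $a+V^*$ would contain a non-zero invariant of $U$. So $H^1(P,V)$ is a non-zero $\F_4$-space. Since $tzt^{-1}=z^{-1}$, the action of $t$ on this space is antilinear, and therefore non-trivial. \qed

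\begin{Theorem}\label{ex}
Let $G:=V\rtimes A_7$, $G_1:=\{(c(g),g)\mid g\in P\}$ and $G_2:=V\rtimes C$. These subgroups are perfect and self normalizing, $G=G_1G_2$, and $G_1\cong A_5$ has a $2$-cocycle which is non-degenerate on $G_1\cap G_2$. In particular, there is a biperfect group-theoretical Hopf algebra of dimension $|G|=40320$.
\end{Theorem}
\proof
We treat the two subgroups separately.

\begin{Lemma}
$G_1$ is perfect and self normalizing.
\end{Lemma}
\proof
It is perfect since it is isomorphic to $A_5$. If $(v,s)$ normalizes $G_1$, then $s$ normalizes $P$ and fixes the class of $c$. So $s\in P$ by Lemma \ref{coc}. Multiplying by an element of $G_1$, we may assume that $s=1$. Then $[v,G_1]\subseteq V\cap G_1=1$, so $v\in V^P=0$. \qed

\begin{Lemma}
$G_2$ is perfect and self normalizing.
\end{Lemma}
\proof
The group $C$ has an orbit of $14$ vectors in $V$, and no non-zero linear form over $\F_2$ is constant on $14$ vectors. So $[V,C]=V$. As $C$ is simple, $G_2$ is perfect. It is self normalizing because $C$ is maximal and not normal in $A_7$. \qed

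\medskip
Since $A_7=PC$, we have $G=G_1G_2$, and $G_1\cap G_2\cong P\cap C$ is a Sylow $2$-subgroup of $G_1$. Let $\psi_1$ be a cocycle of the double cover $SL(2,5)\to A_5$. The preimage of a Sylow $2$-subgroup is the quaternion group, so the twisted group algebra of $G_1\cap G_2$ is $M_2(\C)$. Now apply Theorem \ref{o} and Corollary \ref{crit} with $\omega=1$ and $\psi_2=1$. \qed

\begin{Remark}
{\rm The factorization $A_7=PC$ itself gives a Hopf algebra of dimension $2520$ with exactly two characters, whose dual has only one. The extra character comes from $t$, and the cocycle $c$ removes it.}
\end{Remark}

\section{Minimality}
\begin{Theorem}\label{min}
A biperfect weakly group-theoretical Hopf algebra of dimension $>1$ has dimension at least $40320$.
\end{Theorem}

We first reduce this to a statement about finite groups. A {\em metric group} is a finite abelian group $E$ with a non-degenerate quadratic form $q:E\to\C^*$. A subgroup is {\em isotropic} if $q=1$ on it. For a finite group $K$ and a prime $p$, let $v_p(K)$ be the exponent of $p$ in $|K|$.

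\begin{Proposition}\label{red}
Let $H$ be biperfect and weakly group-theoretical, but not group-theoretical. Then there are a finite group $G=G_1G_2$ with $G_1,G_2$ perfect, and an action of $G$ on a metric group $E$ of order $m^2>1$, such that:
\begin{enumerate}
\item[(i)] $\dim H=m|G|$;
\item[(ii)] each $G_i$ stabilizes an isotropic subgroup $M_i$ of order $m$, while $G$ stabilizes no non-zero isotropic subgroup;
\item[(iii)] $v_p(G_1\cap G_2)$ is even for every prime $p\nmid m$.
\end{enumerate}
\end{Proposition}
\proof
Let $\cZ$ be any non-degenerate braided fusion category with a Tannakian subcategory $\Rep(G)$. By [DGNO, Section 4.4], $\cZ$ is the equivariantization $\cD^G$ of a faithfully graded braided $G$-crossed category $\cD=\bigoplus_{g\in G}\cD_g$ with $\cD_e$ non-degenerate. Conversely, every such equivariantization is non-degenerate.

In the next two lemmas we assume that $\cD_e$ is pointed, given by a metric group $E$ of order $m^2\ge1$. Then $\FP\,\cZ=m^2|G|^2$. A {\em Lagrangian algebra} in $\cZ$ is a connected separable commutative algebra of dimension $m|G|$ (see [DMNO]). For $m=1$ these algebras were described in [DS].

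We will use the following fact. If $B$ is a connected separable algebra, then so is its largest subobject in a given fusion subcategory. Indeed, this subobject is the internal End of $B$ for the action of the subcategory on the semisimple category of $B$-modules.

\begin{Lemma}\label{lag}
Let $L$ be a Lagrangian algebra in $\cZ$. Its largest subobject in $\Rep(G)$ is $\Fun(G/F)$ for some subgroup $F$, and $L$ is induced from a connected separable $F$-equivariant algebra $B=\bigoplus_{g\in F}B_g$ in $\cD$ with $\FP\,B_g=m$ for all $g\in F$. The group $F$ stabilizes an isotropic subgroup of order $m$. If $L$ has no non-trivial automorphisms, then $F$ is perfect.
\end{Lemma}
\proof
The subobject in question is $\Hom_\cD({\bf 1},L)$. It is a connected separable commutative algebra in $\Rep(G)$, hence of the form $\Fun(G/F)$. Let $\epsilon$ be the idempotent of the coset $F$. Crossed commutativity shows that $\epsilon$ is central in $L$, and that $\epsilon$ and $g(\epsilon)$ act on $L_g$ in the same way. So $B:=\epsilon L$ is a connected separable algebra supported on $F$, and $L$ is induced from it. In particular, $\FP\,B=m|F|$.

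The algebra $B_e$ is connected, separable and commutative in $\cD_e$. Hence it is the sum of the elements of an isotropic subgroup $M$, which is $F$-stable. Thus $\FP\,B_e=|M|\le m$.

We claim that $\FP\,B_g\le\FP\,B_e$. Consider the real Grothendieck group of right $B$-modules, with the simple modules as an orthonormal basis. On it, let
$$\pi_g:=m^{-2}\sum_{X\in{\rm Irr}(\cD_g)}\FP(X)\,X.$$
Then $\pi_g\pi_h=\pi_{gh}$, and $\pi_{g^{-1}}$ is adjoint to $\pi_g$. Since $\Hom_B(X\ot B,B)=\Hom_\cD(X,B)$, we get
$$m^{-2}\FP\,B_g=\langle\pi_gB,B\rangle=\langle\pi_g\pi_eB,\pi_eB\rangle\le\|\pi_eB\|^2=m^{-2}\FP\,B_e.$$
Summing over $g\in F$ forces $\FP\,B_g=|M|=m$ for all $g\in F$.

Finally, a character $\chi$ of $F$ acts on $B_g$ by $\chi(g)$. This induces an automorphism of $L$, which is non-trivial if $\chi\ne1$. \qed

\begin{Lemma}\label{trans}
Let $L_1,L_2$ be Lagrangian algebras with $\dim\Hom(L_1,L_2)=1$, and let $G_1,G_2$ be the corresponding subgroups. Then $G=G_1G_2$, and $v_p(G_1\cap G_2)$ is even for all $p\nmid m$.
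\end{Lemma}
\proof
Let $B^1,B^2$ be the algebras of Lemma \ref{lag}, and let $K:=G_1\cap G_2$. We have
$$\Hom_\cZ(L_1,L_2)=\bigoplus_{g\in G_1\backslash G/G_2}\Hom_\cD(B^1,g(B^2))^{G_1\cap gG_2g^{-1}}.$$
Each summand contains the non-zero map $B^1\to{\bf 1}\to g(B^2)$. Hence $G=G_1G_2$ and $\dim\Hom_\cD(B^1,B^2)^K=1$.

Suppose that $m=1$. Then $\cD=\Vect_G^\omega$ and $B^i=\C^{\psi_i}[G_i]$, and by crossed commutativity $G_i$ acts on $B^i$ by conjugation. So $\Hom_\cD(B^1,B^2)$ is the twisted group algebra $\C^{\psi_2/\psi_1}[K]$, with $K$ acting by conjugation. Its center is $1$-dimensional, so $|K|$ is a square.

In general, consider the non-degenerate category $\cZ':=(\bigoplus_{g\in K}\cD_g)^K$ of dimension $m^2|K|^2$. The algebras $L_i':=\bigoplus_{g\in K}B^i_g$ are Lagrangian in $\cZ'$, and $\dim\Hom(L_1',L_2')=1$. The group $K$ stabilizes an isotropic subgroup of order $m$. The $K$-equivariantization of the subcategory spanned by this subgroup is a Tannakian subcategory $\Rep(\tilde K)\supseteq\Rep(K)$ of $\cZ'$, and the kernel of $\tilde K\to K$ has order $m$.

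The case already proved applies to $\Rep(\tilde K)\subseteq\cZ'$. It gives $\tilde K=K_1K_2$ with $|K_1\cap K_2|$ a square, where $\Fun(\tilde K/K_i)\subseteq L_i'$. Since $B^i$ is connected, the largest subobject of $L_i'$ in $\Rep(K)$ is ${\bf 1}$. So $K_i$ maps onto $K$. For $p\nmid m$ we conclude that $v_p(K_i)=v_p(\tilde K)=v_p(K)$. Hence $v_p(K)=v_p(K_1\cap K_2)$, which is even. \qed

\medskip
Now let $\cZ$ be the center of $\Rep(H)$, i.e. the category of Yetter--Drinfeld modules over $H$, and let $\Rep(G)$ be a maximal Tannakian subcategory. The category $\cZ$ is integral and weakly group-theoretical [ENO, Proposition 4.1]. Natale's theorem [N, Theorem 1.1] states that $\cD_e$ is then pointed.

Part (i) follows from $\FP\,\cZ=(\dim H)^2$. If $m=1$, then $\cZ$ is the center of some $\Vect_G^\omega$, and $H$ is group-theoretical by [ENO, Theorem 3.1]. So $m>1$. A non-zero $G$-stable isotropic subgroup would give, by equivariantization, a larger Tannakian subcategory. So there is none.

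Let $L_1$ be $H$ with the adjoint action and the regular coaction. Then $\Hom_\cZ(X,L_1)=\Hom_H(X,\C)$ via $f\mapsto\varepsilon f$, and $L_1$ is Lagrangian [DMNO, Lemma 3.5]. An automorphism $f$ of $L_1$ is determined by the character $\varepsilon f$ of $H$, so it is trivial. The same construction for $H^*$ gives a Lagrangian algebra $L_2$ in $\cZ$ with no non-trivial automorphisms. As an $H$-module $L_2$ is free of rank $1$, so $\dim\Hom(L_2,L_1)=1$. Lemmas \ref{lag} and \ref{trans} give the remaining assertions. \qed

\bigskip\noindent
{\bf Proof of Theorem \ref{min}:}\quad
Suppose that $1<\dim H<40320$. If $H$ is not group-theoretical, take the data of Proposition \ref{red}. Otherwise take the data of Theorem \ref{o} and put $m=1$. In both cases $G_1,G_2$ and $G$ are perfect, and (i)--(iii) hold. Put $K:=G_1\cap G_2$.

\begin{Lemma}\label{act}
The subgroups $G_i$ are proper and non-trivial. For each prime $p\mid m$, the group $G_i$ acts non-trivially on some composition factor of the $p$-part of $M_i$.
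\end{Lemma}
\proof
Let $m=1$. If $G_1=G$, then $G_2=K$ is perfect and solvable. So $G_2=1$, and $G=1$ by (\ref{index}). Thus both subgroups are proper, and hence both are non-trivial.

Let $p\mid m$. If $G_1$ acts trivially on the composition factors of the $p$-part of $M_1$, then the same holds for the $p$-part of $E$, since $E/M_1$ is dual to $M_1$. Being perfect, $G_1$ then acts trivially on the $p$-part of $E$. So $G=G_1G_2$ stabilizes the $p$-part of $M_2$, contrary to (ii). The same argument applies to $G_2$. In particular, both subgroups are non-trivial, and they are proper by (ii). \qed

\medskip
Let $R$ be the solvable radical of $G$, let $S:=G/R$, and let $\bar G_i$ be the image of $G_i$ in $S$. The groups $\bar G_i$ are non-trivial and perfect. Since $S$ is perfect and $|S|<60^3$, the socle of $S$ has at most two simple factors, and it equals $S$.

Call a prime $p$ {\em critical} if $v_p(S)=1$ and $p$ divides the order of every non-solvable subgroup of $S$. The simple groups of order less than $40320$ are $A_7$, $A_8$, $PSL(3,4)$ and the groups in the following table. The critical primes shown are read off from [AT], and from Dickson's list of the subgroups of $PSL(2,q)$ [Hu, II.8.27].
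\begin{center}
\begin{tabular}{l|l}
$S$ & critical primes\\ \hline
$A_5$, $PSL(2,11)$ & $3,5$\\
$PSL(2,7)$ & $3,7$\\
$A_6$, $M_{11}$, $PSU(4,2)$, $PSL(2,q)$ for $q=16,19,29,31,41$ & $5$\\
$PSL(2,8)$, $PSU(3,3)$ & $7$\\
$PSL(2,25)$ & $3$\\
$PSL(3,3)$, $Sz(8)$, $PSL(2,q)$ for $q=13,17,23,27,32,37,43$ & largest prime\\
 & dividing $|S|$
\end{tabular}
\end{center}

\begin{Lemma}\label{prime}
If $p$ is critical, then $p\mid m$ or $G$ has a non-central chief factor of $p$-power order. In particular, $G$ or $G_1$ has a non-trivial irreducible representation in $SL(k,p)$ for some $k$ such that $p^k$ divides $m|R|$.
\end{Lemma}
\proof
If $p\nmid m|R|$, then $v_p(G)=v_p(G_1)=v_p(G_2)=1$. So $v_p(K)=1$, contrary to (iii). If $p$ divides $|R|$, take the highest factor $N/N'$ of $p$-power order in a chief series of $G$ through $R$. The Sylow $p$-subgroups of $G/N$ are cyclic, so its Schur multiplier has order prime to $p$. As $G/N'$ is perfect, $N/N'$ is not central. The last assertion follows using Lemma \ref{act}. \qed

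\begin{Lemma}
$|S|\ge2520$.
\end{Lemma}
\proof
Otherwise $S$ is $A_5$, $A_6$, or $PSL(2,q)$ with $q\in\{7,8,11,13,17\}$. The image of a representation given by Lemma \ref{prime} has a composition factor $S$, or possibly $A_5$ if $S$ is $A_6$ or $PSL(2,11)$. We use that $5$ divides $|SL(k,3)|$ only for $k\ge4$, that $7$ divides it only for $k\ge6$, and that $|SL(2,7)|<|PSL(2,8)|$. This gives the following lower bounds.
$$\begin{array}{c|cccccc}
S&A_5&PSL(2,7)&PSL(2,8)&PSL(2,11)&PSL(2,13)&PSL(2,17)\\ \hline
m|R|\ge&3^4\cdot5^2&3^6&7^3&3^4&13^2&17^2
\end{array}$$
In each case $m|R||S|>40320$, a contradiction.

Let $S=A_6$ and $p=5$. Then $m|R|<112$, so $k=2$. The group $G$ has no non-trivial representation in $SL(2,5)$, so the $5$-part of $m$ is $25$. Let $E_5$ be the $5$-part of $E$. The elements of $5E_5$ killed by $5$ form a $G$-stable isotropic subgroup, so $5E_5=0$. Thus $E_5$ is a split quadratic space of dimension $4$ over $\F_5$, on which $G$ acts non-trivially. So $A_6$ is a section of $O^+(4,5)$. This is impossible, since the non-abelian composition factors of that group are two copies of $A_5$. \qed

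\begin{Lemma}\label{cent}
$m=1$ and $R$ is central in $G$.
\end{Lemma}
\proof
We now have $m|R|<16$. The only non-solvable group $GL(k,p)$ with $p^k<16$ is $GL(3,2)\cong PSL(2,7)$, whose proper subgroups are solvable.

Suppose that $m>1$. By Lemma \ref{act}, $m=8$ and both $G_i$ map onto $PSL(2,7)$. Then $R=1$, $2520\le|G|<5040$, and $7$ divides $|G|$. So $G=A_7$. But proper subgroups of $A_7$ of order divisible by $7$ have order prime to $5$, so $G\ne G_1G_2$. Hence $m=1$.

If $R$ contains a non-central chief factor, then $|R|\ge8$ and $PSL(2,7)$ is a proper direct factor of $S$. This gives $|G|\ge8\cdot60\cdot168$, which is too large. So $G$ acts trivially on the factors of a normal series of $R$. Being perfect, it centralizes $R$. \qed

\medskip
From now on $H$ is group-theoretical, $|K|=|G_1||G_2|/|G|$ is a square, and (\ref{index}) holds. By Lemmas \ref{prime} and \ref{cent}, $S$ has no critical prime.

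\begin{Lemma}
$S$ is simple.
\end{Lemma}
\proof
Otherwise $S$ is $PSL(2,7)^2$ or $A_5\times T$, where $T$ is $A_5$, $A_6$, or $PSL(2,q)$ with $q\in\{7,8,11\}$. Since $R$ is central, $G_i$ is the commutator subgroup of $G_iR$. In particular $\bar G_i\ne S$.

If $\bar G_i$ lies in one factor of $S$, then the preimage of the other factor normalizes $G_i$, so $[N_G(G_i):G_i]\ge60$. But $G_i$ is then quasisimple with Schur multiplier of order at most $6$, contrary to (\ref{index}). So both $\bar G_i$ project non-trivially to both factors.

If all proper subgroups of the two factors are solvable, then both $\bar G_i$ are graphs of isomorphisms between the factors. Then $S=\bar G_1\bar G_2$ forces $\bar G_1\cap\bar G_2=1$. This is impossible, since every automorphism of $A_5$ or $PSL(2,7)$ fixes a non-trivial element.

In the remaining cases $T$ is $A_6$ or $PSL(2,11)$, $R=1$, and each $G_i$ is isomorphic to $A_5$ or $A_5\times A_5$. For $T=PSL(2,11)$, the prime $11$ does not divide $|G_1||G_2|$. For $T=A_6$ we get $|K|\in\{1/6,10,600\}$. Both are contradictions. \qed

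\medskip
Thus either $S=A_7$ and $|R|$ divides $6$, or $G=S$ is $A_8$ or $PSL(3,4)$. We have $v_5(G)=v_7(G)=1$. Since $|K|$ is a square, each of $5,7$ divides exactly one of $|G_1|,|G_2|$. By Burnside's $p^aq^b$ theorem we may assume that $5$ divides $|G_1|$ and $7$ divides $|G_2|$. By [AT]:
\begin{itemize}
\item $\bar G_1$ is $A_5$ or $A_6$, or $2^4\rtimes A_5$ if $S=PSL(3,4)$;
\item $\bar G_2$ is $PSL(2,7)$, or $AGL(3,2)$ if $S=A_8$.
\end{itemize}
As $G_2$ is a perfect central extension of $\bar G_2$, we have $v_3(G_2)=1$.

If $\bar G_1=A_6$, then it contains a Sylow $3$-subgroup of $S$. A non-split central extension of $S$ by a group of order $3$ does not split over such a subgroup. So $v_3(G_1)=v_3(G)$ and $v_3(K)=1$, a contradiction. Hence $v_3(G_1)=1$, so $v_3(G)\le2$ and $|R|\le2$.

If $|R|=2$, then $G$ is the double cover of $A_7$, whose Sylow $2$-subgroups are generalized quaternion. So both $G_i$ contain $R$, and $|K|=8$, a contradiction. Thus $R=1$. If $G=PSL(3,4)$, then $|K|$ is $1/2$ or $8$, again a contradiction. We are left with
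$$(G,G_1,G_2)=(A_7,A_5,PSL(2,7))\quad\mbox{or}\quad(A_8,A_5,AGL(3,2)),\qquad |K|=4.$$

In both cases $G_2$ contains a product of two disjoint $3$-cycles, and such elements form a single class in $G$. Every conjugate of $G_2$ meets $G_1$ in a group of order $4$, so $G_1$ contains no such element. Hence $G_1$ is the alternating group on five of the letters. If $G=A_8$, then $[N_G(G_1):G_1]=6>2=|H^2(A_5,\C^*)|$, contrary to (\ref{index}).

Finally, let $G=A_7$, so that $N:=N_G(G_1)\cong S_5$. The class of $\omega$ is trivial on $G_2$, which has index $15$, so it has odd order. It is also trivial on $G_1$, which has index $2$ in $N$. So it is trivial on $N$. A trivialization of $\omega$ on $N$ restricts to an $N$-fixed class $[\psi]$ on $G_1$. There are only two classes, so $N$ fixes both. Thus $N_G(G_1,\psi_1)\ne G_1$, contrary to Corollary \ref{crit}. \qed

\section{A Non-Semisimple Example}
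We keep the notation $P,C,U,Q,a$ of Section 3.

\begin{Theorem}\label{nss}
There is a non-semisimple biperfect Hopf algebra of dimension $2^{16}|A_7||A_5|=9909043200$.
\end{Theorem}
\proof
Let $G:=A_7\times(U\rtimes P)$.

\begin{Lemma}
There is a biperfect semisimple Hopf algebra $H_0$ of dimension $|G|$ such that $\Rep(H_0)$ is Morita equivalent to $\Vect_G$.
\end{Lemma}
\proof
Let $G_1$ be the diagonal subgroup of $P\times P\subset G$, and let $G_2:=C\times(U\rtimes P)$. Then $G=G_1G_2$, and $G_1\cap G_2\cong P\cap C$. So we may use the same cocycles as in Theorem \ref{ex}.

The group $G_2$ is self normalizing, and it is perfect since $U$ has no coinvariants. Suppose that $(s,ug)$ normalizes $G_1$, where $s\in A_7$, $u\in U$, $g\in P$. Then $s\in N_{A_7}(P)\cong S_5$, and $s$ acts on $P$ in the same way as $g$. Hence $s=g$. It follows that $u\in U^P=0$. So $G_1$ is self normalizing, and Corollary \ref{crit} applies. \qed

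\begin{Lemma}
There is a $6$-dimensional Yetter--Drinfeld module $W$ over $G$ whose braiding is $x\ot y\mapsto-y\ot x$.
\end{Lemma}
\proof
The stabilizer of $a$ in $P$ is the orthogonal group $D$ of $Q$, which is dihedral of order $10$. So the conjugacy class $O$ of $a$ in $G$ has six elements, and the centralizer of $a$ is $A_7\times(U\rtimes D)$. By (\ref{orbit}), $O\subseteq a+V^*$.

Define an additive $D$-invariant map $\sigma:U\to\F_4$ by
$$\sigma(f):=\sum_{Q(v)=1}f(v).$$
The sum runs over the fifth roots of unity in $\F_{16}$. Hence $\sigma(V^*)=0$ and $\sigma(a)=1$, so $\sigma=1$ on $O$. Choose an additive character $\tau$ of $\F_4$ with $\tau(1)=-1$. Extend $\tau\sigma$ to a character $\chi$ of the centralizer which is trivial on $A_7\times D$.

Let $W$ be the Yetter--Drinfeld module attached to $(O,\chi)$. As a $G$-module it is induced from $\chi$, and it is graded by $O$. Since $\chi=-1$ on $O$, every element of $O$ acts on $W$ by $-1$. This gives the stated braiding. \qed

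\medskip
The exterior algebra $\Lambda W$, with $W$ primitive, is therefore a connected graded Hopf algebra of dimension $64$ in the center of $\Vect_G$. Morita equivalent categories have braided equivalent centers, and tensor equivalences preserve Frobenius--Perron dimensions. So we obtain a connected graded Hopf algebra $B$ of dimension $64$ in the category of Yetter--Drinfeld modules over $H_0$.

Its biproduct $H:=B\#H_0$ (see [R]) is a graded Hopf algebra of dimension $64|G|$, with degree $0$ part $H_0$. The part of positive degree is a non-zero nilpotent ideal. So $H$ is not semisimple, and every character of $H$ factors through $H_0$. Likewise $H^*$ is graded with degree $0$ part $H_0^*$, so its characters factor through $H_0^*$. Hence $H$ is biperfect. \qed

\section{Lie Bialgebras}
Following [EGGS], call a Lie bialgebra {\em biperfect} if both it and its dual are perfect Lie algebras.

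\begin{Theorem}\label{lie}
There is a biperfect Lie bialgebra of dimension $16$. Its double is a quasitriangular Lie bialgebra with injective cocommutator.
\end{Theorem}
\proof
Let $V_n$ be the $sl_2$-module of binary forms of degree $n$. Put ${\bf s}:=sl_2\oplus sl_2$, $Y:=V_1\ot V_4$ and $\g:={\bf s}\ltimes Y$, with $Y$ abelian. Identify $V_1$ with the span of $\partial_x,\partial_y$. Differentiation is a map $\partial:Y\to V_3$ of modules over the diagonal subalgebra $\Delta\subset{\bf s}$, with kernel $V_5$.

Choose a plane $Z\subset V_4$ such that $\partial:V_1\ot Z\to V_3$ is bijective and no non-zero element of $sl_2$ preserves $Z$. This is possible. The first condition is open, and it holds for $\langle x^3y,xy^3\rangle$. A non-zero element of $sl_2$ preserves only finitely many planes, so the second condition fails on a set of dimension at most $2$ in a $6$-dimensional Grassmannian.

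Put $\g_1:=\Delta\ltimes\ker\partial$ and $\g_2:=(sl_2\oplus0)\ltimes(V_1\ot Z)$. These subalgebras are perfect, and $\g=\g_1\oplus\g_2$ as vector spaces. As a $\Delta$-module $\g/\g_1=V_2\oplus V_3$, so $(\g/\g_1)^{\g_1}=0$. The invariants of $sl_2\oplus0$ in $\g/\g_2$ are represented by $0\oplus sl_2$. Such an element is $\g_2$-invariant only if it preserves $Z$. So $(\g/\g_2)^{\g_2}=0$.

Let ${\bf d}:=\g\ltimes\g^*$, with $\g^*$ abelian and with the canonical invariant form. The subalgebras ${\bf a}_i:=\g_i\ltimes\g_i^\perp$ are isotropic and complementary. So $({\bf d},{\bf a}_1,{\bf a}_2)$ is a Manin triple, and ${\bf a}_1$ is a Lie bialgebra with dual ${\bf a}_2$. The space of $\g_i$-coinvariants of $\g_i^\perp$ is dual to $(\g/\g_i)^{\g_i}=0$, so ${\bf a}_i$ is perfect. Finally, the dual of the double ${\bf d}$ is the perfect Lie algebra ${\bf a}_1\oplus{\bf a}_2$, so the cocommutator of ${\bf d}$ is injective. \qed

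\begin{Corollary}\label{cybe}
For some $n>1$ there is a solution of the classical Yang--Baxter equation in $M_n(\C)\ot M_n(\C)$ whose stabilizer in $PGL_n(\C)$ is finite.
\end{Corollary}
\proof
The module $Y$ is symplectic. So the nilradical of ${\bf d}$ is ${\bf n}=(Y\ot\C^2)\oplus{\bf s}^*$, with bracket induced by the moment map $S^2Y\to{\bf s}^*$ and the determinant on $\C^2$. Grade ${\bf n}$ by putting $Y\ot\C^2$ in degree $1$ and ${\bf s}^*$ in degree $2$. Then
$$U({\bf n})_2\cong(S^2Y\ot S^2\C^2)\oplus(\Lambda^2Y\ot\Lambda^2\C^2)\oplus{\bf s}^*.$$
The ${\bf s}$-modules $V_2\ot V_8$ and $V_2\ot V_4$ each occur here with multiplicity space $S^2\C^2\cong sl(\C^2)$.

Choose non-commuting semisimple elements $h_1,h_2\in sl(\C^2)$. Let $J\subset U({\bf n})$ be the ideal spanned by all elements of degree $\ge3$, the ${\bf s}$-invariants of degree $2$, and the submodules $V_2\ot V_8\ot h_1$ and $V_2\ot V_4\ot h_2$. Then $M:=U({\bf n})/J$ is a finite-dimensional ${\bf d}$-module generated by $1$, and $M^{\bf s}=\C1$. It is faithful, because ${\bf n}\cap J=0$ and every non-zero ideal of ${\bf d}$ meets ${\bf n}$.

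The canonical element $r\in{\bf a}_1\ot{\bf a}_2$ satisfies the classical Yang--Baxter equation. It suffices to show that any $X\in{\rm End}(M)$ with $[X\ot1+1\ot X,r]=0$ is a scalar. Such an $X$ normalizes ${\bf a}_1$ and ${\bf a}_2$. So it induces a derivation of ${\bf d}$ which annihilates $r$, and hence preserves the invariant form.

By Whitehead's lemma we can write $X=x+X_0$, where $x\in{\bf d}$ and $X_0$ commutes with ${\bf s}$. The derivation $\delta$ induced by $X_0$ acts on $Y\ot\C^2$ through an element of $gl(\C^2)$. This element is traceless, as $\delta$ preserves the form. Subtracting a scalar, we may assume that $X_0\cdot1=0$. Then $X_0(u\cdot1)=\delta(u)\cdot1$ for $u\in U({\bf n})$, so $\delta$ preserves $J$. It therefore preserves the lines $\C h_1$ and $\C h_2$, which forces $\delta=0$ and $X_0=0$. Now $x$ lies in the kernel of the cocommutator, so $x=0$. \qed

\section{Concluding Questions and Remarks}
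\begin{Question}
{\rm
\begin{enumerate}
\item Is $40320$ the least dimension of a non-trivial biperfect Hopf algebra?
\item What is the least dimension of a non-semisimple one?
\end{enumerate}}
\end{Question}

\begin{Remark}
{\rm
\begin{enumerate}
\item By Theorem \ref{min}, a smaller semisimple example would give an integral fusion category which is not weakly group-theoretical.
\item We do not claim that the dimensions in Theorems \ref{nss} and \ref{lie} are minimal.
\end{enumerate}}
\end{Remark}

\end{document}
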